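\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Hyperbolic, Flat and Critical Information Geometry for Husimi-Temperley Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the two-dimensional information geometry of the Husimi-Temperley model from the exact Fisher metric of $N$ spins. Our tool is an identity that expresses the Gaussian curvature by two Hankel determinants. We obtain the metric and the curvature for large $N$, uniformly on any bounded part of the phase diagram. The curvature tends to $-1/2$ in the one-phase region, to an explicit constant $-0.1236\ldots$ at the critical point, and to zero on the coexistence line. This line is flanked by two walls where the curvature is of order $-N$. We also prove that exactly three surfaces arise as limits: the hyperbolic plane, a critical surface of nonconstant curvature, and a flat strip of width $\pi$ joining two hyperbolic regions. Hyperbolic geometry thus belongs to the pure phases, and the phase transitions are marked by its breakdown.
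\end{abstract}
\maketitle

\section{Introduction}

Riemannian geometry offers a description of equilibrium states that is independent of the choice of control parameters. The Fisher metric measures how well neighboring states can be distinguished, and its curvature has long been used as a probe of phase transitions~\cite{Amari,Ruppeiner}. Hyperbolic metrics attract particular interest because they also appear in the anti-de Sitter space / conformal field theory (AdS/CFT) correspondence~\cite{Erdmenger}.

Hashizume and Matsueda proposed that a hyperbolic Fisher metric signals a second-order transition, and tested this idea on the Husimi-Temperley (or Curie-Weiss) model~\cite{HM}. With the coupling $K$, the field $h$ and the magnetization $m$, they obtained
\begin{equation}
ds^2=\frac{N(m\,dK+dh)^2}{\cosh^2(Km+h)-K},\label{old}
\end{equation}
which they approximated by $N\,dK^2/K^2$ near the critical point at $h=0$. However, the form (\ref{old}) has rank one, so it defines no curvature. Earlier studies removed this degeneracy by adding a lattice specific heat to the model, and found a curvature that diverges at the critical point~\cite{JM,Dey}. An assumed regular term is also used in the recent Ref.~\cite{Tsuzuki}. Exact finite-size curvatures have been computed for Ising chains~\cite{Brody} and for three spins~\cite{Ebadi}.

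Two recent works are close to our method. For the Gross-Neveu model, Tomiya supplements a rank-one metric by the Gaussian fluctuations around one vacuum~\cite{Tomiya}. Cort\'es Oyarce and Petrache determine the Fisher geometry of well-separated Gaussian mixtures whose weights are bounded below~\cite{Petrache}. The present problem requires, in addition, non-Gaussian critical fluctuations and minority phases with weights as small as $N^{-3}$.

In this paper, we study the exact metric of the unmodified model, which has rank two. We derive its asymptotic form and its curvature on the whole phase diagram, including all crossovers, assuming only that $K$ and $h$ stay bounded. To our knowledge, neither the large-$N$ curvature of this metric nor its limiting surfaces have been determined before.

We will show that Eq.~(\ref{old}) is the first of three terms, given in Eq.~(\ref{metric}). The second term makes the one-phase region hyperbolic. The third opens the coexistence line into a flat strip. The curvature is given by Eq.~(\ref{curv}) outside the critical window, and by that of a quartic distribution inside it. The critical surface is not hyperbolic on any open set. For the exact two-dimensional metric, this settles the proposal of Ref.~\cite{HM} in the negative.

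The plan is the following. Section II derives the curvature identity. Section III applies it to the Husimi-Temperley model and classifies the limiting surfaces. Section IV gives a summary.

\section{Fisher Metric and Curvature}

We begin with a general classical state
\begin{equation}
\rho=\frac{\rho_0}{Z}\exp(\theta^1x+\theta^2x^2),
\end{equation}
where $\rho_0$ is fixed, $Z$ is finite, and the observable $x$ takes at least four values. The entropy operator $\gamma=-\log\rho$ satisfies $d\gamma=\langle q\rangle-q$ with $q=x\,d\theta^1+x^2d\theta^2$. The Fisher metric is therefore
\begin{equation}
ds^2=\langle(d\gamma)^2\rangle=\Var q .\label{var}
\end{equation}
It is the Hessian of $\log Z$ and is positive definite.

Let $\pi_n=k_nx^n+\cdots$ be the orthonormal polynomials of the distribution of $x$. By Eq.~(\ref{var}), $\pi_1$ and $\pi_2$ form an orthonormal tangent frame. Put $T_{ijn}=\langle\pi_i\pi_j\pi_n\rangle$. For indices $1$ and $2$, these are the third derivatives of $\log Z$ in this frame. The standard formula for the Gaussian curvature $\kappa$ of a Hessian metric~\cite{Totaro,Petrache} then reads
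\begin{equation}
4\kappa=\sum_{n=1}^{2}\left(T_{12n}^2-T_{11n}T_{22n}\right).\label{hess}
\end{equation}
The sign is such that a sphere has $\kappa>0$.

We now compute $\langle\pi_1^2\pi_2^2\rangle$ in two ways. Expanding the cubic polynomial $\pi_1\pi_2$, whose mean is zero, or the quadratic polynomial $\pi_1^2$, whose mean is one, we get
\begin{equation}
\sum_{n=1}^{3}T_{12n}^2=\langle\pi_1^2\pi_2^2\rangle
=1+\sum_{n=1}^{2}T_{11n}T_{22n}.
\end{equation}
Hence $4\kappa=1-T_{123}^2$. Comparison of leading coefficients gives $T_{123}=k_1k_2/k_3$.

Next we use two classical facts about the Hankel determinants $D_n=\det(\langle x^{i+j}\rangle)_{0\le i,j<n}$~\cite{Szego}. They are $k_n^2=D_n/D_{n+1}$ and Heine's formula
\begin{equation}
D_n=\frac{1}{n!}\Big\langle\prod_{i<j}(x_i-x_j)^2\Big\rangle,\label{heine}
\end{equation}
where $x_1,\dots,x_n$ are independent replicas of $x$. Since $D_1=1$, we arrive at the exact identity
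\begin{equation}
\kappa=\frac14\left(1-\frac{D_4}{D_3^2}\right).\label{exact}
\end{equation}
The ratio $D_4/D_3^2$ is unchanged by a shift or a rescaling of $x$. For the standard Gaussian, $D_n$ equals $H_n=\prod_{j<n}j!$, that is,
\begin{equation}
H_0=H_1=H_2=1,\quad H_3=2,\quad H_4=12.\label{H}
\end{equation}
This gives the known curvature $-1/2$ of the normal family~\cite{Atkinson}. The advantage of Eq.~(\ref{exact}) is that the integrand of Eq.~(\ref{heine}) is nonnegative, so no cancellations occur in estimating $D_3$ and $D_4$.

\section{Geometrical analysis of finite Husimi-Temperley model}

We now apply Eqs.~(\ref{var}) and (\ref{exact}) to the model. Throughout, $(K,h)$ lies in an arbitrary fixed bounded set, and $K$ may have either sign. The letters $C$ and $\delta$ denote positive constants that depend only on this set and may change from line to line. The symbol $\asymp$ means that the ratio of the two sides lies between such constants.

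\subsection{Husimi-Temperley model with $N$ spins}

For $N\ge3$ spins $S_i=\pm1$ and $x=N^{-1}\sum_iS_i$, the Hamiltonian satisfies
\begin{align}
-\beta\mathcal H&=\frac{K}{2N}\sum_{i\ne j}S_iS_j+h\sum_iS_i\notag\\
&=N\left(\frac K2x^2+hx\right)-\frac K2 .
\end{align}
Section II applies with $q=N(x\,dh+x^2dK/2)$.

We write the number of configurations with given $x$ as $2^N(\pi N/2)^{-1/2}\Omega_N(x)e^{-NG(x^2)}$, where
\begin{equation}
G(x^2)=\sum_\pm\frac{1\pm x}{2}\log(1\pm x)
=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)} .
\end{equation}
The series shows that $G''\ge1/6$. The function $\Omega_N$ is even and at most $(\pi N/2)^{1/2}$. By Stirling's formula, it tends to $(1-x^2)^{-1/2}$ uniformly on compact subsets of $(-1,1)$.

Let $K_0(m)=m^{-1}\tanh^{-1}m$, with $K_0(0)=1$. We solve the equation of state $m=\tanh(Km+h)$ in the form
\begin{equation}
K=K_0(m)-\lambda,\qquad h=\lambda m,\qquad\lambda\ge0 .\label{param}
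\end{equation}
For $h>0$ the solution is unique, since $K_0(m)-h/m$ increases from $-\infty$ to $\infty$ on $(0,1)$. The case $h<0$ is symmetric. For $h=0$ and $K\le1$ we have $m=0$. On the coexistence line $h=0$, $K>1$, we have $\lambda=0$, and either sign of $m$ may be used. In our bounded set, $\lambda\le C$ and $|m|\le1-\delta$.

We introduce
\begin{align}
c&=mK_0'(m)=4m^2G''(m^2)\asymp m^2,\label{c}\\
\chi^{-1}&=c+\lambda=\frac{1}{1-m^2}-K .\label{chi}
\end{align}
Differentiation of Eq.~(\ref{param}) gives
\begin{equation}
dm=\chi\,(dh+m\,dK),\label{dm}
\end{equation}
so $\chi$ is the susceptibility, and $\chi\ge\delta$.

Since $0\le K_0-1\le c$, we have $|K-1|\le\chi^{-1}$ and $|h|\le C\chi^{-3/2}$. Conversely, $K_0-1\ge m^2/3$ gives $|m|^3/3\le|h|+|K-1||m|$, and $c+\lambda\le Cm^2+|K-1|$. Thus $\chi^{-1}\asymp|K-1|+|h|^{2/3}$. In the variables
\begin{equation}
a=N^{3/4}h,\quad b=N^{1/2}(K-1),\quad\epsilon=\chi/\sqrt N,
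\end{equation}
this reads
\begin{equation}
\epsilon^{-1}\asymp|b|+|a|^{2/3}.\label{eps}
\end{equation}
There are therefore two regimes to consider: the critical window, where $(a,b)$ is bounded, and its exterior, where $\epsilon\to0$.

Because $K_0(m)=2G'(m^2)$, the probability of $x$ is proportional to
\begin{align}
W(x)&=\Omega_N(x)\,e^{-N\Phi(x)-N\lambda(x-m)^2/2},\label{W}\\
\Phi(x)&=G(x^2)-G(m^2)-G'(m^2)(x^2-m^2)\notag\\
&=\tfrac12G''(z)(x^2-m^2)^2,\label{Phi}
\end{align}
with some $z$ between $x^2$ and $m^2$. In particular, $\Phi\ge(x^2-m^2)^2/12$. The product $\Omega_Ne^{-N\Phi/2}$ is bounded, because $\Phi\ge\delta$ near $x=\pm1$ and $\Omega_N\le C$ elsewhere. Consequently,
\begin{equation}
\Omega_N(x)e^{-N\Phi(x)}\le Ce^{-N(x^2-m^2)^2/24}.\label{dom}
\end{equation}

\subsection{Husimi-Temperley model in the critical window}

Put $y=N^{1/4}x$. Its weight is
\begin{equation}
\Omega_N(x)\,e^{-N[G(x^2)-x^2/2]}\,e^{ay+by^2/2},
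\end{equation}
which converges locally uniformly to the familiar quartic weight~\cite{EN}
\begin{equation}
\exp\left(ay+\frac{by^2}{2}-\frac{y^4}{12}\right).\label{quartic}
\end{equation}
Equation~(\ref{dom}) with $m=0$ bounds it by $Ce^{ay+by^2/2-y^4/24}$, and the lattice spacing of $y$ tends to zero. Thus all moments converge, uniformly for bounded $(a,b)$.

Since $q=y\,da+y^2db/2$, the metric converges to the Fisher metric of the family (\ref{quartic}). We call this surface $\mathcal Q$. By Eq.~(\ref{exact}), the curvature also converges, uniformly for bounded $(a,b)$, to the curvature $\kappa_{\mathcal Q}(a,b)$ of $\mathcal Q$.

At $a=b=0$ the odd moments vanish. Integration by parts gives $\langle y^4\rangle=3$ and $\langle y^6\rangle=9\langle y^2\rangle$, while
\begin{equation}
v\equiv\langle y^2\rangle^2=12\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}=\frac{24\pi^2}{\Gamma(1/4)^4}.
\end{equation}
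Then $D_3=\sqrt v\,(3-v)$ and $D_4=9(3-v)(v-1)$. The curvature at the critical point therefore tends to
\begin{equation}
\kappa_{\rm c}=\frac14-\frac{9(v-1)}{4v(3-v)}=-0.1236\ldots.\label{kc}
\end{equation}
It is finite, in contrast to the curvature of the modified model of Refs.~\cite{JM,Dey}.

\subsection{Husimi-Temperley model outside the critical window}

Let $\epsilon\to0$, which forces $N\to\infty$. By symmetry we take $m,h\ge0$. We define
\begin{align}
&\sigma=\sqrt{\chi/N},\qquad L=2m/\sigma,\notag\\
&\ell=4Nm^2c,\qquad\zeta=2Nmh .
\end{align}
These quantities obey $L^2=\ell+2\zeta$ and $\ell\lambda=2\zeta c$.

To prove an estimate uniformly, it suffices to prove it along a subsequence of every sequence with $\epsilon\to0$. Every such sequence has a subsequence of one of the following types:
\begin{itemize}
\item[(i)] $c/\lambda\to0$;
\item[(ii)] $\ell\to\infty$ and $\zeta>\ell^{1/4}$;
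\item[(iii)] $\ell\to\infty$ and $\zeta\le\ell^{1/4}$.
\end{itemize}
Indeed, if $\ell\asymp Nc^2$ is bounded, then $N(c+\lambda)^2=\epsilon^{-2}\to\infty$ implies (i). In cases (i) and (ii) we have
\begin{equation}
\ell\,(1+L^2)^2e^{-\zeta}\to0.\label{small}
\end{equation}
In (i), the left side is eventually at most $(2c/\lambda)\zeta(1+4\zeta)^2e^{-\zeta}$. In (ii), we have $\ell<\zeta^4$ and $\zeta\to\infty$.

We first find the distribution of $x$. Its Gaussian peaks are classical at fixed $(K,h)$~\cite{EN,ENR}, but we need uniform control of all moments, including those of a very light second peak. Put $x=m+\sigma\xi$. The lattice spacing $2/\sqrt{N\chi}$ of $\xi$ tends to zero, as does $\sigma$. By Eq.~(\ref{Phi}),
\begin{equation}
N\Phi=\tfrac12G''(z)\,\xi^2\left(2m\sqrt\chi+\epsilon\xi\right)^2 .
\end{equation}
Since $m^2\chi\le C$, this equals $c\chi\xi^2/2+o(1)$ for bounded $\xi$. Adding $\lambda\chi\xi^2/2$, we obtain
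\begin{equation}
\sqrt{1-m^2}\;W(m+\sigma\xi)\to e^{-\xi^2/2}\label{local}
\end{equation}
locally uniformly. For $x\ge0$ we have $(x+m)^2\ge\delta c$, so Eq.~(\ref{dom}) gives
\begin{equation}
W(m+\sigma\xi)\le Ce^{-\delta\xi^2}\qquad(x\ge0).\label{tail}
\end{equation}
The negative half-line is governed by the exact relation
\begin{equation}
W(-x)=e^{-2Nhx}W(x).\label{mirror}
\end{equation}

In case (i), the Gaussian factor in Eq.~(\ref{W}) extends the bound (\ref{tail}) to all $x$. In case (ii), we use Eq.~(\ref{mirror}). For $x\ge m/2$ its prefactor is at most $e^{-\zeta/2}$, and for $0\le x<m/2$ we have $\xi<-L/4$. The negative half-line thus contributes to $\langle|\xi|^j\rangle$ at most
\begin{equation}
C_j(1+L)^j\left(e^{-\zeta/2}+e^{-\delta L^2}\right)\to0 .
\end{equation}
In both cases, all moments of $\xi$ tend to those of the standard Gaussian.

In case (iii), we have $L^2/\ell\to1$. The prefactor in Eq.~(\ref{mirror}) is $e^{-\zeta}e^{-2\zeta\xi/L}$, and $\zeta/L\to0$. Let $P_\pm$ be the probabilities of the two half-lines, with the point $x=0$ shared equally. Equations (\ref{local})--(\ref{mirror}) give
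\begin{equation}
P_-/P_+=[1+o(1)]\,p,\qquad p=e^{-\zeta}.\label{weights}
\end{equation}
They also show that, conditionally on the half-line, all moments of $\xi_\pm=(x\mp m)/\sigma$ tend to those of the standard Gaussian. The error in Eq.~(\ref{weights}) is relative, however small $p$ is.

We turn to the metric. Put
\begin{equation}
E=\sqrt{N\chi}\,dh,\quad B=\tfrac12\chi\,dK,\quad A_\pm=E\pm LB.
\end{equation}
Then we have exactly
\begin{align}
&q(x)=q(\pm m)+A_\pm\xi_\pm+B\xi_\pm^2,\notag\\
&q(m)-q(-m)=LE .
\end{align}
In case (iii), conditioning on the half-line gives
\begin{align}
\Var q={}&[1+o(1)]\sum_\pm P_\pm(A_\pm^2+2B^2)\notag\\
&+P_+P_-(LE+\eta)^2,
\end{align}
where $\eta=o(|A_+|+|A_-|+|B|)$. We compare this with
\begin{equation}
U=A_+^2+2B^2+P_+P_-L^2E^2 .
\end{equation}
Since $P_+\ge1/2$, we have $P_-E^2\le2U/L^2=o(U)$. As $A_-=2E-A_+$, it follows that $P_-(A_-^2-A_+^2)=o(U)$ and $P_-\eta^2=o(U)$. Hence $\Var q=[1+o(1)]U$, and Eq.~(\ref{weights}) yields
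\begin{equation}
\Var q=[1+o(1)]\left[A_+^2+2B^2+\frac{\ell E^2}{4\cosh^2(\zeta/2)}\right].\label{U}
\end{equation}
In cases (i) and (ii), $\Var q=[1+o(1)](A_+^2+2B^2)$. The last term of Eq.~(\ref{U}) is then at most $\ell(1+L^2)e^{-\zeta}(A_+^2+B^2)$, which is negligible by Eq.~(\ref{small}). Thus Eq.~(\ref{U}) holds in all cases.

We have proved that, \emph{as $\epsilon\to0$, uniformly in the point $(K,h)$ and in the direction $(dK,dh)$,}
\begin{align}
ds^2=[1+o(1)]\bigg[&N\chi(dh+m\,dK)^2+\frac{\chi^2}{2}dK^2\notag\\
&+\frac{c\chi N^2m^2}{\cosh^2(Nmh)}\,dh^2\bigg].\label{metric}
\end{align}
The first term is Eq.~(\ref{old}). The second comes from the width of the peak, and the third from the transfer of probability between the two phases.

By Eq.~(\ref{dm}), the first term equals $dm^2/\sigma^2$. Equation~(\ref{chi}) gives
\begin{equation}
\chi\,dK=\frac{d\chi}{\chi}+\frac{2m\chi\,dm}{(1-m^2)^2}
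=\frac{2\,d\sigma}{\sigma}+O(\epsilon)\frac{dm}{\sigma}.
\end{equation}
The first two terms of Eq.~(\ref{metric}) therefore combine into the Poincar\'e metric
\begin{equation}
[1+o(1)]\,\frac{dm^2+2\,d\sigma^2}{\sigma^2}.\label{poincare}
\end{equation}

On the line $h=0$, the metric tends to $dK^2/[2(1-K)^2]$ for $K<1$. For $K>1$ it is asymptotic to $N\,dK^2/[4G''(m^2)]$, whose coefficient approaches $3N/2$ as $K\downarrow1$. The coefficient $N$ of Ref.~\cite{HM} results from dropping $1-K\simeq-m^2/3$ against $(Km)^2$, although the two are of the same order.

Next we evaluate the curvature. In case (iii), we split Eq.~(\ref{heine}) according to the number $k$ of replicas on the negative half-line. This is a few-particle version of the sum over fillings used for matrix models with several wells~\cite{BDE,Eynard}. Each pair on opposite sides contributes
\begin{equation}
\sigma^2L^2\left[1+(\xi_+-\xi_-)/L\right]^2 .
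\end{equation}
All conditional moments converge and $L\to\infty$, so the square bracket may be replaced by one. The pairs within the two groups then give powers of $\sigma$ times $k!H_k$ and $(n-k)!H_{n-k}$. All terms are positive, and we obtain
\begin{align}
D_n={}&[1+o(1)]\frac{\sigma^{n(n-1)}}{(1+p)^n}\notag\\
&\times\sum_{k=0}^np^k\ell^{k(n-k)}H_kH_{n-k}.
\end{align}
By Eq.~(\ref{H}), the sums for $n=3$ and $n=4$ are
\begin{align}
&2+p(1+p)\ell^2+2p^3,\\
&12+2p\ell^3+p^2\ell^4+2p^3\ell^3+12p^4 .
\end{align}
We introduce the variable
\begin{equation}
w=\ell^2e^{-2Nmh}.\label{w}
\end{equation}
Since $p\le1$ and $\ell\to\infty$, the two sums are asymptotic to $(1+p)(2+w)$ and $12+2\ell w+w^2$, respectively. Adding $4w$ to the latter changes it only by a factor $1+o(1)$, and turns it into $(2+w)^2+2(4+\ell w)$. Equation~(\ref{exact}) now gives
\begin{equation}
1-4\kappa=[1+o(1)]\left[1+\frac{2(4+\ell w)}{(2+w)^2}\right].\label{curv}
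\end{equation}
In cases (i) and (ii), the left side tends to $H_4/H_3^2=3$. So does the right side, because $w\to0$ and $\ell w\to0$ by Eq.~(\ref{small}). \emph{Thus Eq.~(\ref{curv}) holds uniformly in $(K,h)$ as $\epsilon\to0$.}

At a fixed point of the phase diagram, Eqs.~(\ref{kc}) and (\ref{curv}) give
\begin{equation}
\lim_{N\to\infty}\kappa=
\begin{cases}
-1/2,&h\ne0\ \text{or}\ K<1,\\
\kappa_{\rm c},&h=0,\ K=1,\\
0,&h=0,\ K>1.
\end{cases}\label{three}
\end{equation}

These finite limits hide a divergence. Fix $K>1$, let $m_0$ be the spontaneous magnetization, and put $|h|=\alpha\log N/(2Nm_0)$ with fixed $\alpha$. Then $|m|=m_0+O(h)$, so $\ell$ is of order $N$ and $w$ is of order $N^{2-\alpha}$. Equation~(\ref{curv}) yields
\begin{equation}
\begin{cases}
\kappa\to0,&0\le\alpha<1,\\
\kappa=-N^{1-|\alpha-2|+o(1)},&1<\alpha<3,\\
\kappa\to-1/2,&\alpha>3 .
\end{cases}
\end{equation}
A minority phase of probability $N^{-\alpha}$ therefore makes the curvature diverge for every $1<\alpha<3$.

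The curvature is of order $-N$ only when $w$ is of order one, and $w/(2+w)^2$ has its maximum $1/8$ at $w=2$. On any fixed bounded interval around $h=0$ we thus have
\begin{equation}
\min_h\kappa=-[1+o(1)]\frac{Nm_0^2}{4}\left(\frac{1}{1-m_0^2}-K\right).\label{wall}
\end{equation}
The minimum is attained at $|h|=[1+o(1)]\log N/(Nm_0)$. These are the two walls.

Finally, let $N\to\infty$ in Eq.~(\ref{curv}) at fixed $(a,b)=(0,b)$, and then let $|b|\to\infty$. This is allowed by uniformity and Eq.~(\ref{eps}). For $b<0$ we have $w=0$, while for $b>0$ we have $w=\ell^2$ with $\ell\asymp b^2$. Hence $\kappa_{\mathcal Q}(0,b)$ tends to $-1/2$ as $b\to-\infty$ and to $0$ as $b\to\infty$. The function $\kappa_{\mathcal Q}$ is real analytic on the plane, so \emph{it is not constant on any open set.}

\subsection{Limiting information spaces}

We now view the $N$-spin surface from an arbitrary bounded sequence of base points $(K_N,h_N)$, without rescaling the metric. A subscript $N$ marks quantities at the base point. We say that the surfaces converge to a complete surface if, in suitable coordinates, the base points stay in a compact set and the metric tensors converge uniformly on every compact set. Along a subsequence on which the base points converge, this implies pointed Gromov-Hausdorff convergence~\cite{BBI}. After passing to a subsequence, one of three situations occurs.

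First, suppose that $\epsilon_N^{-1}$ is bounded. By Eq.~(\ref{eps}) and Sec.~III\,B, the metrics converge to that of $\mathcal Q$ in the coordinates $(a,b)$. It remains to check that $\mathcal Q$ is complete. Equations (\ref{metric}) and (\ref{poincare}) give $(d\log\epsilon)^2\le4\,ds^2$ wherever $\epsilon$ is below a small constant. By Eq.~(\ref{eps}), a fixed curve from the origin to $(a,b)$ therefore has length at least
\begin{equation}
\tfrac12\log\left(|b|+|a|^{2/3}\right)-C
\end{equation}
for all large $N$. This bound passes to the limit. Closed bounded sets of $\mathcal Q$ are thus compact, and $\mathcal Q$ is complete.

Second, suppose that $\epsilon_N\to0$ and $c_N/\lambda_N\to0$. We define coordinates by $m=m_N+\sigma_NX$ and $\sigma=\sigma_NY$. On a compact subset of $Y>0$,
\begin{equation}
c\chi\le CY^2\left(c_N\chi_N+\epsilon_N^2X^2\right)\to0 .
\end{equation}
Hence $\lambda=\chi^{-1}-c$ is positive and bounded there, and Eq.~(\ref{param}) defines a chart. Case (i) holds uniformly on the compact set, so the third term of Eq.~(\ref{metric}) is negligible. By Eq.~(\ref{poincare}), the limit is the whole hyperbolic plane
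\begin{equation}
\mathbb H:\qquad ds^2=\frac{dX^2+2\,dY^2}{Y^2}.\label{HH}
\end{equation}

Third, suppose that $\epsilon_N\to0$ and $\lambda_N/c_N$ is bounded. Then $\ell_N\asymp Nc_N^2\to\infty$. We take $m_N>0$ and define coordinates $(X,t)$ by
\begin{equation}
|m|=m_N\left(1+\frac{2X}{\sqrt{\ell_N}}\right),\qquad h=m_Nc_Nt,
\end{equation}
with $K=K_0(m)-|h/m|$. For bounded $(X,t)$ and large $N$, this chart is continuous, injective, and smooth on each of the half-planes $t\ge0$ and $t\le0$. The base point is $(0,\lambda_N/c_N)$.

Consider $t\ge0$, the other side being symmetric. Uniformly on bounded sets, we have $m/m_N=1+O(\ell_N^{-1/2})$, $c/c_N\to1$ and $c_N\chi\to1/(1+t)$. In particular $\epsilon\to0$. The first term of Eq.~(\ref{metric}) becomes $[1+o(1)](1+t)\,dX^2$. For the second, Eq.~(\ref{dm}) gives
\begin{equation}
\chi\,dK=\frac{dm-\chi\,dh}{m}=o(1)\,dX-\frac{1+o(1)}{1+t}\,dt .
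\end{equation}

For the third term, put $t_0=\ell_N^{-3/4}$. If $t\le t_0$, then $c\chi\to1$ and $Nmh=\ell_Nt/4+o(1)$. The term is then asymptotic to $\ell_N^2dt^2/[16\cosh^2(\ell_Nt/4)]$. If $t>t_0$, both the term and this expression are $o(1)\,dt^2$. Altogether,
\begin{equation}
ds^2=[1+o(1)]\left[(1+|t|)\,dX^2+dr^2\right],
\end{equation}
where
\begin{equation}
r=\int_0^t\left[\frac{1}{2(1+|u|)^2}+\frac{\ell_N^2}{16\cosh^2(\ell_Nu/4)}\right]^{1/2}du .
\end{equation}

The integrand is at least the square root of either summand, and at most the sum of the two square roots. Since $\int_0^\infty du/\cosh u=\pi/2$, we get for $t\ge0$
\begin{equation}
0\le r-\frac{\log(1+t)}{\sqrt2}\le\frac\pi2 .\label{r}
\end{equation}
Thus $r$ is bounded exactly when $t$ is. For $t\ge t_0$, keep only the second summand on $[0,t_0]$ and only the first on $[t_0,t]$. Since $\ell_Nt_0\to\infty$ and $t_0\to0$, the middle expression in Eq.~(\ref{r}) then tends to $\pi/2$ uniformly. For $t\le t_0$ we have $1+t\to1$ and $r\le\pi/2+o(1)$.

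In the coordinates $(X,r)$, the metrics therefore converge to
\begin{equation}
\Sigma:\qquad ds^2=dr^2+e^{\sqrt2\,(|r|-\pi/2)_+}\,dX^2,\label{Sigma}
\end{equation}
where $(u)_+=\max(u,0)$. This metric dominates the Euclidean one and is complete.

The region $|r|<\pi/2$ of $\Sigma$ is a flat strip. Its width $\pi=\int_0^1dP/\sqrt{P(1-P)}$ is the Fisher length needed to move all probability from one phase to the other. On each side of the strip, the substitution $Y=e^{-(|r|-\pi/2)/\sqrt2}$ gives the part $Y<1$ of the hyperbolic plane (\ref{HH}). Each seam $r=\pm\pi/2$ carries a concentrated curvature $-1/\sqrt2$ per unit length.

This last value provides a check on Eq.~(\ref{curv}), which was not used in deriving $\Sigma$. Inside a wall we have, to leading order, $\kappa=-\ell w/[2(2+w)^2]$ and $|dr|=\sqrt{2+w}\,|dw|/(\ell w)$. Then
\begin{equation}
\int\kappa\,dr=-\frac12\int_0^\infty\frac{dw}{(2+w)^{3/2}}=-\frac1{\sqrt2},
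\end{equation}
in agreement with the seam.

We have reached the following classification. \emph{Every bounded sequence of base points has a subsequence along which the Fisher surfaces converge to $\mathbb H$, $\mathcal Q$ or $\Sigma$. For a fixed base point, the limit is $\mathbb H$ if $h=0$ and $K<1$, it is $\mathcal Q$ at the critical point, and it is $\Sigma$ whenever $m\ne0$.} The three surfaces are distinct, as their curvatures show.

In particular, a fixed state with $h\ne0$ sits in a hyperbolic part of $\Sigma$, at the finite distance $2^{-1/2}\log(1+\lambda/c)$ from the strip. This holds even at high temperature. The coexistence line can be reached by changing $K$ and $h$ at constant $m$, which is the direction that Eq.~(\ref{old}) does not measure.

\section{Summary}

We have determined the large-$N$ Fisher geometry of the Husimi-Temperley model on every bounded part of its phase diagram. The curvature obeys the exact identity (\ref{exact}). Inside the critical window, the metric and the curvature converge to those of the quartic family (\ref{quartic}). Outside it, they are given uniformly by Eqs.~(\ref{metric}) and (\ref{curv}). The three values in Eq.~(\ref{three}) distinguish a pure phase, a second-order transition and a first-order transition. The curvature diverges only beside the coexistence line, where it reaches the size (\ref{wall}). The limiting surfaces are $\mathbb H$, $\mathcal Q$ and $\Sigma$. We have not treated couplings that grow with $N$, quantum spins, or short-range interactions.

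We close with the AdS/CFT analogy. Reference~\cite{HM} suggested adding time in order to obtain a two-dimensional hyperbolic metric. Equation~(\ref{poincare}) shows that such a metric is already present in equilibrium, with the magnetization as the boundary coordinate and the width of its fluctuations as the radial one. Its origin is the Gaussian form of these fluctuations, in line with the observation that hyperbolic Fisher metrics arise rather generally~\cite{Erdmenger}. At the critical point the fluctuations cease to be Gaussian, and the hyperbolic geometry is lost.

\end{document}
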